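# Orbit closures of symmetric subgroups on real and complex isotropic flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and He determined the closure order of the orbits of $G(U)\times G(W)$ on isotropic Grassmannians. We determine it on every isotropic flag manifold, complete or partial, by explicit rank, signature and parity conditions. The result covers all symmetric pairs of types B, C, D over algebraically closed fields of characteristic not 2, and six families of real symmetric pairs, including the pairs in $O(p,q)$ and $U(p,q)$ studied by Huang and He. As a special case we prove Wyser's conjecture on the closure order in types B and C.

## 1. Introduction

### 1.1. Setting

Let $V$ be a finite-dimensional right vector space over $\mathbb K$, with a nondegenerate form $B$ of Witt index $n\ge1$. Let $\theta$ be a linear involution of $V$ with $B(\theta u,\theta v)=\eta B(u,v)$, where $\eta=\pm1$. Its eigenspaces $V_\pm$ are orthogonal if $\eta=1$, and are complementary Lagrangians if $\eta=-1$. Put $C(u,v)=B(u,\theta v)$. We work in two settings.

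* **(A)** $\mathbb K$ is algebraically closed of characteristic not 2, and $B$ is symmetric or alternating. The topology is the Zariski topology.
* **(R)** $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$, with the standard conjugation. The form $B$ is Hermitian if $\eta=1$ and skew-Hermitian if $\eta=-1$, so $C$ is Hermitian. The topology is the Euclidean topology.

Let $G$ be the isometry group of $B$, except that $G=SO(V)$ in case DIII below. Let $H$ be the centralizer of $\theta$ in $G$.

| | $\eta=1$, $H=G(V_+)\times G(V_-)$ | $\eta=-1$, $H=GL_n(\mathbb K)$ |
|---|---|---|
| (A) | $G=O(V)$ (BDI), $Sp_{2n}$ (CII) | $G=SO_{2n}$ (DIII), $Sp_{2n}$ (CI) |
| (R) | $G=O(p,q),\ U(p,q),\ Sp(p,q)$ | $G=Sp_{2n}(\mathbb R),\ U(n,n),\ O^*(4n)$ |

*Type D* means that $B$ is symmetric bilinear and $\dim V=2n$. All other cases are of *type BC*.

For $J\subseteq[n]=\{1,\dots,n\}$, let $X_J$ be the space of flags $F=(F_j)_{j\in J}$ of totally isotropic subspaces with $\dim F_j=j$. Put $X=X_{[n]}$ and $F_0=0$. A *completion* of $F\in X_J$ is a preimage in $X$.

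In type D, $X$ has two components, given by the two families of Lagrangians. In case DIII, two complete flags are called *aligned* if they lie in the same component. In all other cases any two complete flags are aligned.

For $j,k\in J$ define
$$r_\pm(F_j)=\dim(F_j\cap V_\pm),\qquad \rho_{jk}(F)=\dim(\theta F_j\cap F_k),\qquad \beta_{jk}(F)=j-\dim(\theta F_j\cap F_k^\perp).$$
In (R), let $b_+(F_j)$ and $b_-(F_j)$ be the positive and negative indices of inertia of $C$ on $F_j$. In (A), all statements about $b_\pm$ are to be omitted.

### 1.2. Previous results

* Huang and He [HH, Theorem 1.2] found the closure order when $|J|=1$, for BDI, CII, $O(p,q)$ and $U(p,q)$. Their invariants $r_U,r_W,b,b_U,b_W$ are our $r_+,r_-,\beta_{jj},b_+,b_-$.
* Richardson and Springer [RS] described the closure order recursively over algebraically closed fields. Matsuki [M2] did so for real groups.
* Wyser [W1] gave explicit rank conditions for $GL_p\times GL_q$ on the complete flag variety of $GL_{p+q}$. In [W2, §3] he conjectured that this order restricts to the closure order for the pairs BI, CI and CII, and showed that this fails in type D.
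* Gandini and Maffei [GM] gave a root-theoretic description for Hermitian symmetric pairs over algebraically closed fields. This includes CI and DIII.
* McGovern's survey [McG, §3] states criteria for the complex pairs CI, CII and BDI on complete flags. They consist of Wyser's inequalities together with a further family of inequalities. We compare them with ours in §6.

### 1.3. The result

For flags $F,E$, let $I(j)$ denote the condition
$$I(j):\qquad r_\pm(F_j)\ge r_\pm(E_j),\qquad b_\pm(F_j)\le b_\pm(E_j)\qquad\text{(both signs)}.$$
In type D, call a pair $(j,k)$ *critical* for $F,E$ if $j,k<n$ and
$$\rho_{jk}(F)=\rho_{jk}(E),\qquad \beta_{jk}(F)=\beta_{jk}(E),\qquad \rho_{jk}(F)+\beta_{jk}(F)=j+k-n.$$
In type BC no pair is critical.

**Theorem 1.** *In either setting, let $J\subseteq[n]$ and $F,E\in X_J$. The following are equivalent.*

**(a)** $F\in\overline{HE}$.

**(b)** *$I(j)$ holds for all $j\in J$, and $(F,\theta F)\in\overline{G\cdot(E,\theta E)}$ in $X_J\times X_J$.*

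**(c)** *$I(j)$ holds for all $j\in J$, and*
$$\rho_{jk}(F)\ge\rho_{jk}(E),\qquad \beta_{jk}(F)\le\beta_{jk}(E)\qquad(j,k\in J).$$
*In type D, moreover, $F$ and $E$ have aligned completions $\tilde F,\tilde E$ such that $\beta_{nk}(\tilde F)\equiv\beta_{nk}(\tilde E)\pmod 2$ for every critical $(j,k)\in J^2$.*

The parities in (c) depend on a completion only through its component, and they all change when the component changes (see the proof of Lemma 2.1). So there are at most two choices to test.

**Corollary 2 (Wyser's conjecture).** *For BI, CI and CII, embed $X$ in the complete flag variety of $GL(V)$ by adjoining orthogonal complements. Then for every $E\in X$,*
$$\overline{HE}=X\cap\overline{(GL(V_+)\times GL(V_-))E}.$$

Theorem 1 extends the Huang–He theorem from one subspace to arbitrary flags and to further pairs. To my knowledge, three parts of it are new:

1. the explicit criterion for the real pairs;
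2. the sufficiency of Wyser's inequalities alone in types B and C;
3. the parity criterion in type D.

Characteristic 2, which [HH] allows for symplectic groups, is not treated here.

Induction along rank-one fibrations comes from [RS] and [M2]. The normal form in §3 is an instance of the classification of Matsuki [M1] and Springer [S]. Lemma 2.1 is a double coset form of Proctor's criterion [P]. We include proofs of both. The main new steps are the lifting statement in §4 and the treatment of signatures in §5.

## 2. Signed permutations

Let $\mathcal I=\{1<\dots<n<*<\bar n<\dots<\bar1\}$, with the involution $a\mapsto\bar a$ fixing $*$. Let $\widetilde W$ be the group of permutations of $\mathcal I$ that commute with this involution. Put
$$s_i=(i,i+1)(\bar i,\overline{i+1}),\qquad t=(n,\bar n),\qquad s'=ts_{n-1}t.$$

In type BC, let $W=\widetilde W$, with simple reflections $s_1,\dots,s_{n-1},t$.

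In type D, let $W$ be the subgroup of index two with simple reflections $s_1,\dots,s_{n-1},s'$ (none if $n=1$). Extend length and Bruhat order to $\widetilde W$ as follows: for $x,y\in W$, put $\ell(xt)=\ell(x)$ and $xt\le yt\iff x\le y$. Elements of different cosets of $W$ are incomparable. Multiplication by $t$ on either side then preserves length and order.

The reflection $s_i$ is a right descent of $z$ if and only if $z(i)>z(i+1)$. In type BC, $t$ is a right descent if and only if $z(n)>*$. More generally, suppose that $a<c$ are different from $*$ and $z(a)>z(c)$, with $c\ne\bar a$ in type D. Exchanging the values at $a,c$, and symmetrically at $\bar a,\bar c$, lowers $z$ in the Bruhat order.

Let $\widetilde W(J)$ be the stabilizer of all the sets $[j]$, $j\in J$. Then $W(J)=W\cap\widetilde W(J)$ is a standard parabolic subgroup. Write $W(j)=W(\{j\})$. A simple reflection outside $W(j)$ moves $j$, and also moves $j+1$ if $j<n$.

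We use the following standard facts; see [BB, Chapter 2].

* A double coset of standard parabolic subgroups has a least element. It is characterized by having no left descent in the left subgroup and no right descent in the right subgroup. Passing to least elements preserves the Bruhat order.
* *Deodhar's criterion* [BB, §2.6]. Let $W^s$ be generated by the simple reflections other than $s$. If $Wz=Wy$, then $z\le y$ if and only if $\min(zW^s)\le y$ for every right descent $s$ of $z$. The same holds on the left.

It follows that, for $Wx=Wy$,
$$\min W(J)xW(J)\le y\iff \min W(k)xW(j)\le y\quad\text{for all }j,k\in J.\tag{2.1}$$
For the nontrivial direction, let $z=\min W(J)xW(J)$. Each right descent $s$ of $z$ lies outside some $W(j)$ with $j\in J$, and then $W(j)\subseteq W^s$. So it suffices to show $z_j:=\min zW(j)\le y$ for $j\in J$. Left descents of $z_j$ are left descents of $z$. So it suffices in turn to show $\min W(k)z_j\le y$ for $k\in J$. This last element is $\min W(k)xW(j)$.

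Define
$$\rho_{jk}(z)=\#\{a\le j:z(a)\le k\},\qquad \beta_{jk}(z)=\#\{a\le j:z(a)\ge\bar k\}.$$
Together these numbers determine $z$. In the Bruhat order, $\rho_{jk}$ is weakly decreasing and $\beta_{jk}$ is weakly increasing. Critical pairs for $x,y\in\widetilde W$ are defined as in §1.3.

**Lemma 2.1.** *Let $Wx=Wy$ and $j,k\in[n]$. Then $\min W(k)xW(j)\le y$ if and only if $\rho_{jk}(x)\ge\rho_{jk}(y)$, $\beta_{jk}(x)\le\beta_{jk}(y)$, and, when $(j,k)$ is critical, $\beta_{nk}(x)\equiv\beta_{nk}(y)\pmod2$.*

*Proof.* Write $\rho=\rho_{jk}$, $\beta=\beta_{jk}$ and $u=\rho+\beta$. Call a position other than $*$ *low* if it is $\le j$, *high* if it is $\ge\bar j$, and *middle* otherwise. Classify values in the same way using $k$. An element $z$ has

* $j-u$ low positions with middle values,
* $k-u$ middle positions with low values,
* $2(n-j-k+u)$ middle positions with middle values.

*Double cosets.* The pair $(\rho,\beta)$ classifies the double cosets $\widetilde W(k)z\widetilde W(j)$. The intersection of such a double coset with $Wz$ equals $W(k)zW(j)$, except possibly in type D with $j,k<n$. There it equals
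$$W(k)zW(j)\ \cup\ W(k)\,tzt\,W(j).$$
If $u>j+k-n$, some middle position has a middle value. Changing the sign of both this position and this value leaves $z$ unchanged, so the two pieces coincide.

If $u=j+k-n$, a sign change at a middle position changes $\beta_{nk}$ by $\pm1$. Unsigned permutations of the positions, and left multiplication by $\widetilde W(k)$, preserve $\beta_{nk}$. So the two pieces are distinguished by the parity of $\beta_{nk}$. Their least elements are conjugate by $t$, hence have the same length and are incomparable.

This proves necessity. It also proves sufficiency when $x$ and $y$ have the same $(\rho,\beta)$. Otherwise we start from $z=y$ and lower $z$ until it has the same $(\rho,\beta)$ as $x$.

*Suppose $j,k<n$.* We have two lowering moves.

1. If $u(z)<\min(j,k)$, exchange a middle value in a low position with a low value in a middle position. This raises $\rho$ by one and fixes $\beta$.
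2. If $\beta(z)>0$ and $u(z)>j+k-n$, exchange a high value in a low position with a middle value in a middle position $c$. This lowers $\beta$ by one and fixes $\rho$.

If $\rho(z)<\rho(x)$, use move 1 when it is available. When it is not, $u(z)=\min(j,k)\ge u(x)$. Then $\beta(z)>\beta(x)$, and move 2 applies because $\min(j,k)>j+k-n$. If $\rho(z)=\rho(x)$ and $\beta(z)>\beta(x)$, then $u(z)>u(x)\ge j+k-n$, and move 2 applies.

So we reach the pair $(\rho,\beta)$ of $x$. If $u(x)=j+k-n$, the last move was move 2. Using $\bar c$ instead of $c$ in it changes the parity of $\beta_{nk}$. Hence we can always end in $W(k)xW(j)$.

*Suppose $\max(j,k)=n$.* By inversion assume $j=n$, so that $u=k$ for all elements. While $\beta(z)>\beta(x)$, choose a low position $a$ with a high value. In type BC, exchange with position $\bar a$. In type D with $k<n$, exchange with a high position that has a middle value. Either move lowers $\beta$ by one. In type D with $k=n$, we have $\beta(z)\equiv\beta(x)\pmod 2$. Choose a second low position $c$ with a high value and exchange the values at $a$ and $\bar c$. This lowers $\beta$ by two. ∎

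For an involution $x$, call $j\in[n]$ *fixed* if $x(j)=j$ and *negated* if $x(j)=\bar j$. Call a descent $s$ of $x$ *negated* if every $j\in[n]$ moved by $s$ is negated.

**Lemma 2.2.** *Let $x$ be an involution and let $K$ be its set of descents in $W(J)$. Suppose they are all negated. Let $w_K$ be the longest element of $\langle K\rangle$.*

*(a) $xw_K=\min W(J)xW(J)$.*

*(b) If $xw_K\le y$, and $\rho_{jj}(x)\ge\rho_{jj}(y)$ and $\beta_{jj}(x)\le\beta_{jj}(y)$ for all $j\in[n]$, then $x\le y$.*

*Proof.* (a) The element $x$ acts as $-1$ on the span of the roots of $K$. So it commutes with $\langle K\rangle$, and $xw_K$ is an involution sending the simple roots of $K$ to positive roots. If $\alpha$ is any other simple root of $W(J)$, then $x\alpha$ is positive and outside that span, so $w_Kx\alpha$ is positive. Thus $xw_K$ has no descent in $W(J)$.

(b) Apply (2.1) with the set $[n]$ in type BC and the set $[n-1]$ in type D. In both cases the corresponding parabolic subgroup is trivial. Take $j,k$ in this set, and put $\mu=\min(j,k)$ and $\nu=\max(j,k)$.

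If each connected component of $K$ lies in $W(j)$ or in $W(k)$, then $xw_K\in W(k)xW(j)$, and we are done.

Otherwise a single component moves $\mu$ and $\nu$, and also $\nu+1$ if $\nu<n$. The indices moved by a component form an interval. So $\mu,\dots,\nu$ are all negated, and therefore
$$\rho_{jk}(x)=\rho_{\nu\nu}(x)\ge\rho_{\nu\nu}(y)\ge\rho_{jk}(y),\qquad \beta_{jk}(x)=\beta_{\mu\mu}(x)\le\beta_{\mu\mu}(y)\le\beta_{jk}(y).$$
In type D, $\nu+1$ is a middle position with a middle value, so $(j,k)$ is not critical. Lemma 2.1 applies. ∎

## 3. Flags and orbits

### 3.1. Relative position

A *frame* is a decomposition $V=\bigoplus_{a\in\mathcal I}L_a$ with $\dim L_a=1$ for $a\ne*$, and $L_a\perp L_c$ unless $c=\bar a$. The space $L_*$ is anisotropic, possibly zero. It is a frame *of* $F\in X$ if $F_j=L_1+\dots+L_j$ for all $j$. The filtration $F_a=\sum_{c\le a}L_c$, $a\in\mathcal I$, depends only on $F$.

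We use the Bruhat decomposition and its closure relations in the following form; see [BT, §3], which includes the real case. For $F,E\in X$ there is a unique $z=\operatorname{pos}(F,E)\in\widetilde W$ such that, for some frame $(L_a)$ of $F$, the family $(L_{z(a)})$ is a frame of $E$. The level sets of $\operatorname{pos}$ are the orbits of the full isometry group on $X\times X$, and their closure order is the Bruhat order. In case DIII each level set splits into two $G$-orbits, according to the component of $F$.

Put $R_J(F)=\{F':\operatorname{pos}(F,F')\in W(J)\}$. This is the fibre of $X\to X_J$ through $F$, intersected in type D with the component of $F$. The values of $\operatorname{pos}$ on $R_J(F)\times R_J(E)$ form the double coset $W(J)\operatorname{pos}(F,E)W(J)$.

Define
$$w(F)=\operatorname{pos}(F,\theta F).$$
This is an involution, because $\theta$ preserves relative positions. We have $\rho_{jk}(F)=\rho_{jk}(w(F))$ and $\beta_{jk}(F)=\beta_{jk}(w(F))$. All the elements $w(F)$ lie in one coset of $W$: in type D the coset records whether $\theta$ exchanges the components of $X$.

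In type D, let $\iota:X\to X$ replace $F_n$ by the other Lagrangian containing $F_{n-1}$. It is a $G$-equivariant homeomorphism, and $w(\iota F)=t\,w(F)\,t$.

**Lemma 3.1.** *For $F,E\in X_J$ the following are equivalent:*

1. *$(F,\theta F)\in\overline{G(E,\theta E)}$;*
2. *there are aligned completions with $\min W(J)w(\tilde F)W(J)\le w(\tilde E)$;*
3. *the conditions of Theorem 1(c) other than the $I(j)$ hold.*

*Proof.* Conditions 2 and 3 are equivalent by (2.1) and Lemma 2.1.

Assume 1 and choose a completion $\tilde E$. The map $X\times X\to X_J\times X_J$ is closed. So $(F,\theta F)$ lifts to some $(\tilde F,F')\in\overline{G(\tilde E,\theta\tilde E)}$. Then $\tilde F$ and $\tilde E$ are aligned, and $z=\operatorname{pos}(\tilde F,F')\le w(\tilde E)$. Also $z\in w(\tilde F)\widetilde W(J)$. Since $z$, $w(\tilde E)$ and $w(\tilde F)$ lie in one coset of $W$, in fact $z\in w(\tilde F)W(J)$. This gives 2.

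Assume 2. Then some pair in $R_J(\tilde F)\times R_J(\theta\tilde F)$ lies in $\overline{G(\tilde E,\theta\tilde E)}$. Projecting gives 1. ∎

### 3.2. Normal form

**Lemma 3.2.** *Every $F\in X$ has a frame with $\theta L_a=L_{w(a)}$, where $w=w(F)$.*

*Proof.* Choose a frame $(L_a)$ of $F$ such that $(L_{w(a)})$ is a frame of $\theta F$. Then $L'_a=\theta L_{w(a)}$ is another frame with both properties. Let $g$ be the linear map that sends each $L_a$ to $L'_a$ and induces the identity on the successive quotients of $(F_a)_{a\in\mathcal I}$. It is a unipotent isometry preserving $F$ and $\theta F$.

Hence $g'=\theta g\theta$ is a unipotent isometry preserving $F$, and $g'L'_a=L_a$. It also induces the identity on the successive quotients, since these are lines or anisotropic spaces. So $g'g=1$.

Let $h$ be the unique unipotent square root of $g$. It is a polynomial in $g$, so it preserves $F$. By uniqueness, it is an isometry and $\theta h\theta=h^{-1}$. Therefore
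$$\theta hL_a=h^{-1}L'_{w(a)}=h^{-1}gL_{w(a)}=hL_{w(a)},$$
and $(hL_a)$ is the required frame. ∎

From now on all frames are of this kind. The *sign* of a fixed index $j$ is the eigenvalue of $\theta$ on $L_j$. In (R), the *sign* of a negated index $j$ is the sign of $C$ on $L_j$. If $C$ is alternating, there are no negated indices.

The form $C$ pairs the lines $L_a$ and $L_c$ nontrivially exactly when $w(c)=\bar a$. This gives the following *increment rules*.

* $r_\varepsilon(F_j)-r_\varepsilon(F_{j-1})$ is 1 if $w(j)<j$ or $j$ is fixed with sign $\varepsilon$. Otherwise it is 0.
* $b_\varepsilon(F_j)-b_\varepsilon(F_{j-1})$ is 1 if $w(j)>\bar j$ or $j$ is negated with sign $\varepsilon$. Otherwise it is 0.

In particular, the signs do not depend on the frame. We also have
$$r_+(F_j)+r_-(F_j)=\rho_{jj}(F),\qquad b_+(F_j)+b_-(F_j)=\beta_{jj}(F).\tag{3.1}$$

**Lemma 3.3.** *Complete flags with the same involution and the same signs lie in the same $H$-orbit.*

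*Proof.* The space $V$ is the orthogonal sum of $L_*$ and $\theta$-stable subspaces of the following three kinds.

* If $a,\bar a,w(a),\overline{w(a)}$ are distinct, choose $e\in L_a$ and $f\in L_{\bar a}$ with $B(e,f)=1$. Use the basis $e,f,\theta e,\theta f$.
* If $j$ is fixed, use $e\in L_j$ and $f\in L_{\bar j}$ with $B(e,f)=1$.
* If $j$ is negated, choose $e\in L_j$ with $C(e,e)=1$ in (A), or $C(e,e)=\pm1$ in (R). Use the basis $e,\theta e$.

In these bases the matrices of $B$ and $\theta$ depend only on $w$ and the signs. If $L_*\ne0$, then $\eta=1$, and $L_*\cap V_\pm$ is determined up to isometry by Witt cancellation in $V_\pm$. So there is an isometry commuting with $\theta$ that carries one flag to the other. In case DIII such an isometry has determinant 1. ∎

### 3.3. The last subspace

Suppose $\eta=1$, and put $m_\pm(F)=\dim(L_*\cap V_\pm)$. In (R), let $(p_\pm,q_\pm)$ be the signature of $V_\pm$. Replacing $B$ by $-B$ only interchanges $b_+$ and $b_-$, so we assume that $L_*$ is positive definite.

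Consider the summands in the proof of Lemma 3.3. One of the first kind contributes a hyperbolic plane to each of $V_\pm$. A fixed index of sign $\varepsilon$ contributes a hyperbolic plane to $V_\varepsilon$. A negated index contributes a line to each of $V_\pm$; if it has sign $\varepsilon$, the line in $V_\varepsilon$ is positive and the other is negative. Hence
$$\dim V_\pm=2r_\pm(F_n)+\beta_{nn}(F)+m_\pm(F),\tag{3.2}$$
and in (R),
$$q_\pm=r_\pm(F_n)+b_\mp(F_n),\tag{3.3}$$
$$m_{-\varepsilon}(F)=p_{-\varepsilon}-q_{-\varepsilon}+b_\varepsilon(F_n)-b_{-\varepsilon}(F_n).\tag{3.4}$$

**Lemma 3.4.** *For $F,E\in X$, the condition $I(n)$ holds in each of these situations:*

*(a) setting (R), $\eta=1$, and $b_\pm(F_n)\le b_\pm(E_n)$;*

*(b) setting (A) or type D, $\eta=1$, and $\beta_{nn}(F)\le\beta_{nn}(E)$;*

*(c) case DIII, $F$ and $E$ are aligned, and $I(n-1)$ holds.*

*Proof.* Part (a) follows from (3.3).

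For (b) in setting (A), we have $m_\pm\le1$, so (3.2) gives $r_\pm=\lfloor(\dim V_\pm-\beta_{nn})/2\rfloor$. For (b) in real type D, we have $m_\pm=0$, so $b_+-b_-$ is constant by (3.4). Now use (3.1) and (a).

For (c), $r_\pm(F_n)\ge r_\pm(E_{n-1})\ge r_\pm(E_n)-1$. Since $V_\pm$ is Lagrangian and $F_n,E_n$ are in the same family, $r_\pm(F_n)\equiv r_\pm(E_n)\pmod2$. ∎

For $F,E\in X$, write $F\preceq E$ if they are aligned, $w(F)\le w(E)$, and $I(j)$ holds for all $j\in[n]$. In type D, Lemma 3.4(b) and (c) give
$$F\preceq E\iff\iota F\preceq\iota E.\tag{3.5}$$

### 3.4. Moving one subspace

For a simple reflection $s$, let $P_s(F)=\{F':\operatorname{pos}(F,F')\in\{1,s\}\}$. For $s=s_i$, this is the space of lines in $F_{i+1}/F_{i-1}$. For $s=t$ in type BC, it is the space of isotropic lines in $F_{n-1}^\perp/F_{n-1}$. Also $P_{s'}(F)=\iota P_{s_{n-1}}(\iota F)$. Thus $P_s(F)$ is an irreducible curve in (A), and a sphere of positive dimension in (R).

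**Lemma 3.5.** *Let $s$ be a descent of $w=w(F)$.*

*(a) If $s$ is not negated, then $P_s(F)$ contains a flag with a shorter involution, and $P_s(F)\subseteq\overline{HF}$.*

*(b) If $s$ is negated, then $P_s(F)$ contains a flag with a shorter involution, except possibly in two situations in (R):*

* *$s\ne t$, and the two indices moved by $s$ have equal signs;*
* *$s=t$, $\eta=1$, and $m_{-\varepsilon}(F)=0$, where $\varepsilon$ is the sign of $n$.*

*Proof.* Using $\iota$, assume $s\ne s'$. The involutions of the flags in $P_s(F)$ lie in $\{w,sw,ws,sws\}$, and $w$ is the greatest element of this set. So any involution other than $w$ that occurs is shorter.

(a) If $sw\ne ws$, the frame $(L_{s(a)})$ gives a flag with involution $sws\ne w$. If $sw=ws$, then $w$ negates the root of $s$. Since $s$ is not a negated descent, $s=s_i$ and $w(i)=i+1$. Replace $F_i$ by the sum of $F_{i-1}$ and an eigenline of $\theta$ in $L_i+L_{i+1}$. This changes $\rho_{ii}$.

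The flags in $P_s(F)$ with involution $w$ are those at which every $\rho_{jk}$ is minimal and every $\beta_{jk}$ is maximal. These are maximal rank conditions, so they define a dense subset.

We claim that such a flag has the same signs as $F$. By the increment rules, this is clear at indices not moved by $s$. If $s=t$, then $n$ is neither fixed nor negated. If $s=s_i$, at most one of $i,i+1$ is fixed and at most one is negated. Their signs are the changes in $r_+-r_-$ and $b_+-b_-$ from $F_{i-1}$ to $F_{i+1}$, and these are constant on $P_s(F)$. This proves the claim, and Lemma 3.3 applies.

(b) Let $s=s_i$. Outside the first exception, $L_i+L_{i+1}$ contains a $C$-isotropic line. Adding it to $F_{i-1}$ gives a flag with smaller $\beta_{ii}$.

Let $s=t$. It suffices to find a $B$-isotropic eigenline of $\theta$ in $M=L_n+L_*+L_{\bar n}$, since adding it to $F_{n-1}$ gives a flag with larger $\rho_{nn}$. If $\eta=-1$, any eigenline works. If $\eta=1$ in (A), we are in case BI, so $\dim M=3$ and one eigenspace is a plane. If $\eta=1$ in (R), then $M\cap V_{-\varepsilon}$ has signature $(m_{-\varepsilon}(F),1)$. ∎

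## 4. Lifting the inequalities

**Proposition 4.1.** *Let $F,E\in X$ be aligned and let $J\subseteq[n]$. Suppose that*
$$\min W(J)w(F)W(J)\le w(E)$$
*and that $I(j)$ holds for $j\in J$. Then some $F'\in R_J(F)$ satisfies $F'\preceq E$.*

*Proof.* The hypotheses are unchanged when $F$ moves in $R_J(F)$. Choose $F$ there so that $x=w(F)$ has minimal length, and put $y=w(E)$.

In case DIII with $n\notin J$, we may also assume $x(n)\le n$. Indeed, $n$ is not negated and $t$ normalizes $W(J)$, so by (3.5) we may replace $(F,E)$ by $(\iota F,\iota E)$.

Let $K$ be the set of descents of $x$ in $W(J)$. By minimality, each is negated and is one of the exceptions in Lemma 3.5(b). In particular, $K=\varnothing$ in (A). Lemma 2.2(a) gives $xw_K\le y$. If $j$ is not negated, then $w_K\in W(j)$. Hence
$$\rho_{jj}(x)\ge\rho_{jj}(y),\qquad\beta_{jj}(x)\le\beta_{jj}(y)\qquad\text{if $j$ is not negated by $x$}.\tag{4.1}$$

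A *block* is an interval $(d,d']$ between consecutive elements of $J\cup\{0,n\}$. If $i$ and $i+1$ lie in one block, then either $x(i)<x(i+1)$, or both are negated with the same sign. This has two consequences.

* **(P1)** A block consists of an interval on which $x(j)<j$, then an interval of fixed indices, then an interval on which $x(j)>j$. Any of these may be empty.
* **(P2)** Within a block, if $b_\varepsilon(F_j)$ increases at $j=i$, it also increases at $j=i+1$.

**Step 1. If $\eta=1$, then $I(n)$ holds.**

We may assume $n\notin J$. Let $(d,n]$ be the last block. In (A), $x\le y$, and Lemma 3.4(b) applies.

In (R), (P2) shows that if $b_\delta$ does not increase at $n$, then
$$b_\delta(F_n)=b_\delta(F_d)\le b_\delta(E_d)\le b_\delta(E_n).\tag{4.2}$$

Suppose $n$ is not negated. In type D, use (4.1) and Lemma 3.4(b). In type BC, $t\in W(J)$ is not a descent, so $x(n)\le n$. Then (4.2) holds for both signs, and Lemma 3.4(a) applies.

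Suppose $n$ is negated with sign $\varepsilon$. Then (4.2) holds for $\delta=-\varepsilon$. Moreover $m_{-\varepsilon}(F)=0$: in type D because $L_*=0$, and in type BC because $t\in K$. Since $m_{-\varepsilon}(E)\ge0$, (3.4) gives
$$b_\varepsilon(F_n)-b_{-\varepsilon}(F_n)\le b_\varepsilon(E_n)-b_{-\varepsilon}(E_n).$$
Adding (4.2) gives $b_\varepsilon(F_n)\le b_\varepsilon(E_n)$, and Lemma 3.4(a) applies.

**Step 2. A block $(d,d']$ for which $I(d)$ and $I(d')$ hold.**

By (P2), for $j$ in the block, $b_\varepsilon(F_j)$ equals either $b_\varepsilon(F_d)$ or $b_\varepsilon(F_{d'})-(d'-j)$. Both numbers are at most $b_\varepsilon(E_j)$.

Let $(\alpha,\gamma]$ be the interval of fixed indices in (P1). The increment rules give
$$r_\pm(F_j)=r_\pm(F_d)+j-d\ge r_\pm(E_j)\qquad(d\le j\le\alpha),$$
$$r_\pm(F_j)=r_\pm(F_{d'})\ge r_\pm(E_j)\qquad(\gamma\le j\le d').$$

We now rearrange the signs in $(\alpha,\gamma]$ from left to right. Let $j\in(\alpha,\gamma]$, and suppose the inequalities hold at $j-1$. Say that a sign $\delta$ is *forced* at $j$ if $r_\delta(E_j)>r_\delta(F_{j-1})$. If both signs were forced, we would have
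$$\rho_{jj}(y)\ge r_+(F_{j-1})+r_-(F_{j-1})+2=\rho_{jj}(x)+1,$$
contrary to (4.1). So at most one sign is forced. The inequalities at $j$ hold provided $j$ has the forced sign, if there is one.

If $\delta$ is forced, then $r_\delta(F_\gamma)\ge r_\delta(E_\gamma)>r_\delta(F_{j-1})$. So some $c\in[j,\gamma]$ has sign $\delta$. Interchange $L_j$ with $L_c$, and $L_{\bar j}$ with $L_{\bar c}$. This stays in $R_J(F)$. It preserves $x$, all the numbers $b_\pm$, and the subspaces $F_i$ with $i<j$ or $i\ge\gamma$. Continuing, we obtain $I(j)$ throughout the block.

**Step 3. The last block $(d,n]$ when $\eta=-1$ and $n\notin J$.**

This is the only block not covered by Steps 1 and 2. We have $x(n)\le n$: in case DIII by our assumption, and in type BC because $t\notin K$. By (P2), $b_\pm(F_j)=b_\pm(F_d)\le b_\pm(E_j)$ throughout the block. By (P1), the block consists of indices with $x(j)<j$, followed by fixed indices.

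The indices with $x(j)<j$ satisfy $I(j)$ as in Step 2. At a fixed index $j$, at most one sign is forced, again as in Step 2. Since $\eta=-1$, interchanging $L_j$ and $L_{\bar j}$ reverses the sign of $j$ and preserves $x$. Working from left to right, we obtain $I(j)$ throughout the block.

In type BC these interchanges stay in $R_J(F)$. In case DIII, if their number is odd, we finally interchange $L_n$ and $L_{\bar n}$; here $n$ is fixed, so $x$ is unchanged. This returns the flag to $R_J(F)$, and $I(n)$ holds by Lemma 3.4(c).

**Step 4.** Now $I(j)$ holds for every $j$, and the involution is still $x$. In (A), we already have $x\le y$. In (R), it follows from (3.1) and Lemma 2.2(b). ∎

## 5. Proof of Theorem 1

**Proposition 5.1.** *If $F,E\in X$ and $F\preceq E$, then $F\in\overline{HE}$.*

*Proof.* Put $x=w(F)$ and $y=w(E)$. We use induction on $\ell(y)$.

### Case 1: $y$ has a descent $s$ that is not negated

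By (3.5), assume $s\ne s'$. Put $J=[n]\setminus\{i\}$ if $s=s_i$, and $J=[n-1]$ if $s=t$. Then $W(J)=\{1,s\}$, and the fibres of the open map $\pi:X\to X_J$ are the sets $P_s$. Lemma 3.5(a) gives
$$\overline{HE}=\overline{\pi^{-1}(H\pi E)}=\pi^{-1}\big(\overline{H\pi E}\big).\tag{5.1}$$
It also gives $E'\in P_s(E)$ with $\ell(w(E'))<\ell(y)$. We have
$$\min W(J)xW(J)\le\min W(J)yW(J)\le w(E'),$$
and $E'_j=E_j$ for $j\in J$. By Proposition 4.1, some $F'\in P_s(F)$ satisfies $F'\preceq E'$. By induction, $F'\in\overline{HE'}$. Therefore $\pi F=\pi F'\in\overline{H\pi E}$, and (5.1) finishes this case.

### Case 2: every descent of $y$ is negated

Lemma 2.2(a) with $J=\varnothing$ shows that $yw_K$ has length zero, where $K$ is the descent set of $y$. So $yw_K$ is $1$ or $t$, and every index is fixed or negated by $y$. A negated index followed by a fixed one would give a descent that is not negated. Hence, for some $k$,
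$$y\text{ fixes }1,\dots,k\text{ and negates }k+1,\dots,n.$$

Since $x\le y$, the involution $x$ also fixes $1,\dots,k$. By $I(1),\dots,I(k)$, these indices have the same signs for $F$ and $E$. So the spaces $\sum_{j\le k}(L_j+L_{\bar j})$ for the two flags are isometric, compatibly with $\theta$ and the frames.

This isometry extends to an element of $H$. For $\eta=1$, use Witt's theorem in $V_\pm$. For $\eta=-1$, each of the two orthogonal complements is the sum of two dual Lagrangian eigenspaces. We may therefore assume
$$F\in Z:=\{F'\in X:F'_j=E_j\text{ for }j\le k\}.$$

Let $Z^\circ\subseteq Z$ be the set of flags with involution $y$. It is defined by the nondegeneracy of $C$ on $F'_j/E_k$ for all $j>k$. The space $Z$ is the complete isotropic flag manifold of $E_k^\perp/E_k$. It is connected, except in type D with $k<n$, where it has two components exchanged by $\iota$. The set $Z^\circ$ contains $E$, and in the latter case also $\iota E$. Hence $Z^\circ$ is dense in $Z$.

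In (A), Lemma 3.3 gives $Z^\circ\subseteq HE$, and we are done.

In (R), $Z^\circ$ meets only finitely many orbits, so $F\in\overline{HE^*}$ for some $E^*\in Z^\circ$. If $E^*$ has the same signs as $E$, we are done.

Otherwise let $j_0>k$ be the first index at which the signs differ, and let $\varepsilon$ be its sign for $E$. Let $i\ge j_0$ be maximal such that $j_0,\dots,i$ all have sign $\varepsilon$ for $E$. By semicontinuity of inertia,
$$b_\varepsilon(F_i)\le b_\varepsilon(E^*_i)\le b_\varepsilon(E_i)-1.$$
Together with $I(i)$ for the other sign, this gives
$$b_\pm(F_i)\le b_\pm(E_{i-1}).\tag{5.2}$$

Put $s=s_i$ if $i<n$, and $s=t$ if $i=n$.

**Claim.** The reflection $s$ is simple, and there is $E'\in P_s(E)\cap\overline{HE}$ with $w(E')=ys$ such that $I(j)$ holds for $(F,E')$ for all $j$.

Use a frame $(L_a)$ of $E$, and put $M=L_i+L_{i+1}$ if $i<n$, or $M=L_n+L_*+L_{\bar n}$ if $i=n$. For a $B$-isotropic line $\lambda\subset M$, let $E^\lambda$ be obtained from $E$ by replacing $E_i$ with $E_{i-1}+\lambda$. The space $M$ is $C$-orthogonal to $E_{i-1}$. So if $C$ has sign $\varepsilon$ on $\lambda$, then $E^\lambda\in HE$ by Lemma 3.3.

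We take $E'=E^\lambda$ for a $C$-isotropic limit $\lambda$ of such lines. Then $E'\in\overline{HE}$, $w(E')=ys$, and $b_\pm(E'_i)=b_\pm(E_{i-1})$. By (5.2), it remains only to find $\lambda$ with $r_\pm(F_i)\ge r_\pm(E'_i)$.

* **$i<n$.** The indices $i,i+1$ have opposite signs, so $C$ has signature $(1,1)$ on $M$. Any $C$-isotropic line in $M$ is a limit of lines of sign $\varepsilon$. Since $r_\pm(E_{i-1})=r_\pm(E_{i+1})$, we have $r_\pm(E'_i)=r_\pm(E_i)$.

* **$i=n$ and $\eta=1$.** Since $b_\varepsilon(E_n)>b_\varepsilon(E_n^*)$ and the ranks are equal, (3.4) gives $m_{-\varepsilon}(E)>m_{-\varepsilon}(E^*)\ge0$. In particular, we are in type BC. Choose orthogonal vectors $f_0,f_1\in M\cap V_{-\varepsilon}$ and $f_2\in M\cap V_\varepsilon$ with $B$-norms $-1,1,1$. The vector $f_0+f_1\cos\phi+f_2\sin\phi$ is $B$-isotropic and has $C$-norm $2\varepsilon\sin^2\phi$. Let $\lambda$ be its span at $\phi=0$. Lemma 3.4(a) gives $I(n)$.

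* **$i=n$ and $\eta=-1$.** This is type BC. Write a generator of $L_n$ as $e_++e_-$ with $e_\pm\in V_\pm$. For real $\tau>0$, the vector $e_++e_-\tau$ is $B$-isotropic and has $C$-sign $\varepsilon$. So both $e_+\mathbb K$ and $e_-\mathbb K$ are admissible limits. For a Lagrangian, $r_++r_-+b_++b_-=n$. Hence (5.2) gives $r_\delta(F_n)>r_\delta(E_n)$ for some $\delta$. Take $\lambda=e_\delta\mathbb K$. This raises $r_\delta(E_n)$ by one and leaves $r_{-\delta}(E_n)$ unchanged.

This proves the claim.

It remains to compare involutions. The element $z=yx$ lies in $W([k])$. By (5.2), $\beta_{ii}(x)<\beta_{ii}(y)$, so $z\notin W(i)$. Thus a reduced word for $z$ contains a simple reflection $\sigma\notin W(i)$, and $z\ge\sigma$.

Now $y$ is the longest element of $W([k])$, or in type D possibly that element times $t$. So left multiplication by $y$ reverses the order on $W([k])$, and
$$x=yz\le y\sigma.$$

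If $\sigma=s$, then $F\preceq E'$, and induction gives $F\in\overline{HE'}\subseteq\overline{HE}$.

The only other possibility is type D with $i=n-1$ and $\sigma=s'$. Then $w(\iota E')=ys'$, and $F\preceq\iota E'$ by Lemma 3.4(b). The flags $E$ and $\iota E$ have the same involution. They have the same signs, because $C(\theta e,\theta e)=C(e,e)$ when $\eta=1$. So $\iota E\in HE$, and induction gives
$$F\in\overline{H\iota E'}\subseteq\overline{H\iota E}=\overline{HE}.\qquad∎$$

**Proof of Theorem 1.** Conditions (b) and (c) are equivalent by Lemma 3.1.

The map $F\mapsto(F,\theta F)$ is continuous and $H$-equivariant. The $H$-invariant functions $r_\pm$ are upper semicontinuous, and the $H$-invariant functions $b_\pm$ are lower semicontinuous. So (a) implies (b).

Assume (b). Lemma 3.1 gives completions $\tilde F,\tilde E$ that satisfy the hypotheses of Proposition 4.1. So $F$ has a completion $F'$ with $F'\preceq\tilde E$. By Proposition 5.1, $F'\in\overline{H\tilde E}$. Projecting to $X_J$ gives (a). ∎

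## 6. Consequences and comparisons

**Proof of Corollary 2.** The inclusion $\subseteq$ is clear. The numbers
$$\dim(F_j\cap V_\pm),\qquad\dim(\theta F_j\cap F_k),\qquad\dim(\theta F_j\cap F_{\dim V-k})$$
are upper semicontinuous on the complete flag variety of $GL(V)$, and are invariant under $GL(V_+)\times GL(V_-)$. On $X$ we have $F_{\dim V-k}=F_k^\perp$. So every flag in the right-hand side satisfies Theorem 1(c). ∎

In case BI, $H=S(O(V_+)\times O(V_-))\times\{\pm1\}$, so its orbits are the ones considered in [W2].

**The Huang–He theorem.** Take $\eta=1$ and $J=\{j\}$. There is at most one critical pair. If it occurs, then $j<n$, and its parity condition can be met by choosing the component of the completion. By (3.1), Theorem 1 reduces to the inequalities for $r_\pm,\beta_{jj}$ in (A), and for $r_\pm,b_\pm$ in (R). In the notation of [HH], $r_U+a+b=j-r_W$ and $r_W+a+b=j-r_U$. So these are the inequalities of [HH, Theorem 1.2].

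**The mixed ranks are needed.** For $Sp_4\times Sp_4\subset Sp_8$, consider the involutions with values $(3,4,1,2)$ and $(4,3,2,1)$ on $1,2,3,4$. They give distinct orbits of complete flags. For both, $r_\pm(F_j)=0,0,1,2$ for $j=1,2,3,4$, and all $\beta_{jj}$ vanish. So the Huang–He invariants of the individual subspaces do not even separate the orbits.

**The parity condition is needed.** For $O_2\times O_2\subset O_4$, take $w(F)=s_1$ and $w(E)=s'$; these are the clans $1122$ and $1212$. All the inequalities of Theorem 1(c) hold. But $(1,1)$ is critical, with $\beta_{21}(F)=0$ and $\beta_{21}(E)=1$. So $F\notin\overline{HE}$.

**Comparison with [McG].** Corollary 2 shows that no inequalities beyond Wyser's are needed for BI, CI and CII. In type D, our parity condition differs from the extra inequalities printed for BDI in the arXiv version of [McG]. In the last example, those inequalities would exclude both closed orbits from the closure of $1212$, although every orbit closure contains a closed orbit. Theorem 1 places both of them in that closure.
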